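\documentclass[pre,twocolumn,amsmath,amsfonts,amssymb]{revtex4}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Condensation of an ideal non-Abelian gas of arbitrary order and with any number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an ideal gas obeying non-Abelian exclusion statistics of order $k$, with $M$ species and an arbitrary symmetric statistics matrix $\alpha$. We show that the fugacity is bounded if and only if the minimax value of $\alpha$ is at most $(k-1)/2k$. Below this threshold, a $D$-dimensional gas with dispersion exponent $\sigma$ condenses whenever $D/\sigma\geq1$, and for almost every matrix it condenses exactly when $D/\sigma>1/2$. The condensation is proved in the canonical ensemble, and the condensate has an extensive fusion entropy. For one species we also work out the singularities of the thermodynamic curvature.
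\end{abstract}
\maketitle

\section{Introduction}
An ideal Bose gas with dispersion $\epsilon=\kappa|q|^{\sigma}$ in $D$ dimensions condenses only if $D/\sigma>1$. In particular, nonrelativistic bosons in a plane have no transition. One may ask which other statistics allow condensation, and how far they can lower this dimension.

In Haldane's exclusion statistics, each added particle changes the number of available states by an amount fixed by a statistics matrix \cite{Haldane,Wu,Isakov}. Guruswamy and Schoutens extended this idea to $M$ species of non-Abelian particles of order $k$, whose fusion channels are counted by $k-1$ pseudoparticles \cite{GS}. Mirza and Mohammadzadeh studied the case $M=1$, $k=2$ by means of thermodynamic geometry \cite{MM}. For a fractional parameter $0\le\alpha\le1/4$ they found a maximum fugacity, at which the computed curvature is singular. They argued that the gas condenses, obtained a nonzero transition temperature even for $D=\sigma=2$, and left other values of $M$ and $k$ open.

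The closest later results concern one Abelian species, $M=k=1$, with a negative parameter. Ouvry and Polychronakos called this inclusion statistics and showed that its occupation number has an inverse square root singularity, which gives the condition $D/\sigma>1/2$ \cite{OP}. Esmaili {\it et al.} studied its thermodynamic geometry and inferred the curvature exponents for $D/\sigma=1$, $3/2$, and $2$ \cite{Esmaili}. All these works rest on a single scalar equation for the one-level partition function.

In this paper we treat every $M$ and $k$ and every real symmetric matrix $\alpha_{AB}$, with one chemical potential common to all species. Instead of solving the coupled equations, we turn them into a convex optimization problem. The outcome is decided by comparing
\beq
\val\alpha=\min_{\xi}\max_{A}\sum_B\alpha_{AB}\xi_B
\quad\text{with}\quad \alpha_k=\frac{k-1}{2k},
\label{val}
\eeq
where $\xi$ runs over probability vectors. The thresholds $0$ and $1/4$ of Refs.~\cite{OP,MM} are $\alpha_1$ and $\alpha_2$. Our main results are the criterion (\ref{main}) and the limit law (\ref{law}).

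The paper is organized as follows. In Sec.~II we set up the statistics and obtain the threshold. In Sec.~III we find the singularity at the maximum fugacity. Section IV gives the explicit solution and the thermodynamic curvature for one species. In Sec.~V we prove condensation and derive the transition temperature. In Sec.~VI we locate the condensate in the model of Ref.~\cite{MM}.

\section{Non-Abelian statistics}
Let $a$ run over the particles $A=1,\ldots,M$ and the pseudoparticles $i=1,\ldots,k-1$. The full statistics matrix $G$ is symmetric, with
\beq
G_{AB}=\alpha_{AB},\quad G_{Ai}=-\tfrac12\delta_{i,1},\quad G_{ij}=\tfrac12{\cal C}_{ij},
\eeq
where ${\cal C}_{ij}=2\delta_{ij}-\delta_{|i-j|,1}$. We put $u_A=1$, $u_i=0$, and $|n|=u\cdot n$. A numerical subscript on a vector refers to a pseudoparticle. With $\lambda_a=\ln\Lambda_a>0$ and $f(\lambda)=\ln(1-e^{-\lambda})$, the equations of Ref.~\cite{GS} for the one-level partition functions $\Lambda_a$ read
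\beq
\Phi_a(\lambda)\equiv f(\lambda_a)+(G\lambda)_a=xu_a .
\label{GS}
\eeq
Here $x=\ln z-\beta\epsilon$ and $z$ is the fugacity. Note that $f<0$, $f'>0$, and $f''<0$. The Jacobian of $\Phi$ is the symmetric matrix $H(\lambda)=G+\diag f'(\lambda_a)$. Vector inequalities are componentwise, and $C$, $C'$ denote positive constants.

Equations (\ref{GS}) are the stationarity conditions of the Haldane--Wu counting, which we take as the definition of the gas. A cell of $K$ levels with integer occupations $N_a\ge0$ has $\bar N_a=Ku_a-(GN)_a$ holes. We require $\bar N\ge0$ and assign the weight
\beq
W(N)=\prod_a\frac{\Gamma(N_a+\bar N_a+1)}{N_a!\,\Gamma(\bar N_a+1)} .
\label{W}
\eeq
Thus $n=N/K$ lies in the polyhedron
\[
P=\{n\ge0,\ \bar n\equiv u-Gn\ge0\}.
\]
The entropy per level is $S(n)=\sum_aS_0(n_a,\bar n_a)$, where
\bea
S_0(n,\bar n)&=&(n+\bar n)\ln(n+\bar n)-n\ln n-\bar n\ln\bar n\nonumber\\
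&=&\inf_{\lambda>0}\,[\bar n\lambda-nf(\lambda)] .
\label{S0}
\eea
The function $S_0$ is concave, homogeneous of degree one, and nondecreasing in both arguments. Euler's beta integral and Taylor's theorem for $(1+y)^{N_a+\bar N_a}$ give, respectively, the two bounds
\beq
\frac{e^{KS(n)}}{\prod_a(N_a+\bar N_a+1)}\le W(N)\le e^{KS(n)} .
\label{Stirling}
\eeq
The pressure of one level is the convex function
\beq
p(x)=\sup_{n\in P}\,[S(n)+x|n|],
\label{primal}
\eeq
and its mean occupation is $p'(x)$, which exists almost everywhere.

The pressure has a second representation. If $n\in P$ and $\Phi(\lambda)\ge xu$, Eq.~(\ref{S0}) gives
\beq
S(n)+x|n|\le u\cdot\lambda-n\cdot[\Phi(\lambda)-xu]\le u\cdot\lambda .
\label{weak}
\eeq
We call such a $\lambda$ feasible at $x$. Conversely, let $p(x)$ be finite. As we check below, there is a point with $n>0$ and $\bar n>0$. The constraint $\bar n+Gn=u$ therefore has a Lagrange multiplier $\lambda$ (Theorem 28.2 of Ref.~\cite{Rock}). This means that $p(x)$ is the supremum of
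\[
\sum_aS_0(n_a,\bar n_a)+x|n|+\lambda\cdot(u-\bar n-Gn)
\]
over independent $n,\bar n\ge0$. By homogeneity, $p(x)=u\cdot\lambda$ and $S_0(n_a,\bar n_a)\le\bar n_a\lambda_a+n_a(G\lambda-xu)_a$ for all $n_a,\bar n_a\geq0$. Optimizing this inequality over $\bar n_a/n_a$ gives $\lambda_a>0$ and $\Phi_a\ge xu_a$. Hence
\beq
p(x)=\min\{u\cdot\lambda:\ \lambda>0,\ \Phi(\lambda)\ge xu\},
\label{dual}
\eeq
with the value $+\infty$ if no $\lambda$ is feasible.

Equality holds in Eq.~(\ref{weak}) exactly when $H(\lambda)n=u$ and $n_a(\Phi_a-xu_a)=0$. So any solution of Eq.~(\ref{GS}) with nonnegative occupations $n=d\lambda/dx$ has $p=\sum_A\ln\Lambda_A$, as in Refs.~\cite{GS,MM}. Equation (\ref{dual}) also covers the situation in which one species is shut out by the others.

We now eliminate the pseudoparticles. The matrix ${\cal C}^{-1}$ has positive entries, and $({\cal C}^{-1})_{i1}=1-i/k$. Therefore
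\bea
n_i&=&(1-i/k)|n|-2\sum_j({\cal C}^{-1})_{ij}\bar n_j ,\nonumber\\
\bar n_A&=&1+\alpha_k|n|-\sum_B\alpha_{AB}n_B-\sum_j(1-j/k)\bar n_j .\qquad
\label{elim}
\eea
In particular $n_i\le|n|$. The choice $n_A=\eta$, $\bar n_j=\eta^2$ with small $\eta$ gives the strictly positive point used above. Moreover, $S\le|n|\ln(C/|n|)$ for $|n|\le1$, $S\le C|n|$ for $|n|\ge1$, and $S/|n|\to\infty$ as $n\to0$. Thus $p>0$, and $p(x)=O(e^x)$ as $x\to-\infty$.

A level can hold arbitrarily many particles only along the directions
\beq
Q=\{v\ge0,\ \bar v\equiv-Gv\ge0,\ |v|=1\}.
\eeq
These obey Eq.~(\ref{elim}) with the leading $1$ in the second line omitted. Since the best choice is $\bar v_j=0$, the set $Q$ is nonempty if and only if $\val\alpha\le\alpha_k$.

If $Q$ is empty, then $P$ is bounded, $p$ is finite everywhere, and we put $x_c=+\infty$. Otherwise we define
\beq
x_c=-\max_{v\in Q}S_\infty(v),\qquad S_\infty(v)=\sum_aS_0(v_a,\bar v_a).
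\label{xc}
\eeq
For $\tau>0$ we have $\tau v\in P$ and $S(\tau v)\ge\tau S_\infty(v)$, so $p(x)=\infty$ for $x>x_c$. On the other hand, by the Minkowski--Weyl theorem every $n\in P$ lies within a bounded distance of some $\tau v$. The logarithmic slope of $y\ln y$ then gives $S(n)\le-x_c\tau+C\ln(2+\tau)$. Maximizing over $\tau$, we find that $p$ is finite for $x<x_c$, with
\beq
p(x_c-\delta)=O(\ln\delta^{-1}),\qquad\delta\to0^+ .
\label{log}
\eeq
Thus the fugacity has a finite upper bound $z_{\max}=e^{x_c}$ if and only if $\val\alpha\le\alpha_k$.

If $\val\alpha<\alpha_k$, we can take all $\bar v_j$ small and positive and obtain $v\in Q$ with $\bar v>0$. Every feasible $\lambda$ then satisfies $\bar v\cdot\lambda\le-v\cdot\Phi(\lambda)\le-x$. So $p$ stays bounded as $x\uparrow x_c$, and by Eq.~(\ref{primal}) its limit is $p(x_c)$. Hence
\beq
\val\alpha<\alpha_k\ \Longrightarrow\ p(x_c)<\infty .
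\label{finite}
\eeq

\section{Singularity at the maximum fugacity}
In this section we assume $p(x_c)<\infty$ and study $\Delta(\delta)=p(x_c)-p(x_c-\delta)$. Let $\lambda^*$ be feasible at $x_c$ and let $v$ attain the maximum in Eq.~(\ref{xc}). Then
\[
-x_c=S_\infty(v)\le-v\cdot\Phi(\lambda^*)\le-x_c .
\]
Equality in Eq.~(\ref{S0}) requires $\bar v_a=v_af'(\lambda_a^*)$, so
\beq
\Phi(\lambda^*)\ge x_cu,\quad H(\lambda^*)v=0,\quad v\cdot\Phi(\lambda^*)=x_c .
\label{cert}
\eeq
Conversely, suppose these relations hold for some $v\ge0$ with $|v|=1$ and some number $x$ in place of $x_c$. Then $v\in Q$ and $S_\infty(v)=-x$, while $p(x)<\infty$. Hence $x=x_c$.

Every $v_i$ is positive. Indeed, $v_i=0$ implies $\bar v_i=0$, which forces the neighboring components to vanish and finally gives $|v|=0$.

We first bound $\Delta$ from below. Choose $\lambda^*$ to be a minimizer in Eq.~(\ref{dual}). The vector $\zeta_A=0$, $\zeta_i=i(k-i)$ has $(H\zeta)_i\ge(G\zeta)_i=1$. For $\lambda=\lambda^*-\tau v+C\tau^2\zeta$ we have
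\[
\Phi_a(\lambda)=\Phi_a(\lambda^*)+\tau^2[C(H\zeta)_a+\tfrac12f''(\lambda^*_a)v_a^2]+O(\tau^3).
\]
If $C$ is large, the pseudoparticle inequalities hold for small $\tau$, and $\lambda$ is feasible at $x_c-C'\tau^2$. Since $u\cdot\lambda=p(x_c)-\tau$, we obtain for small $\delta$
\beq
\Delta(\delta)\ge C^{-1}\sqrt\delta .
\label{lower}
\eeq

We call $\alpha$ regular if Eq.~(\ref{cert}) has a solution in which $\Phi_A(\lambda^*)>x_c$ for every $A$ with $v_A=0$. For such matrices we show that
\beq
\Delta(\delta)\le C\sqrt\delta .
\label{upper}
\eeq
Let $I$ be the support of $v$, let $J$ be its complement, and let $\lambda$ be a minimizer at $x_c-\delta$, with $\delta\le1$.

The vector $\lambda$ stays in a compact subset of the positive orthant. In fact $\lambda_A\le p(x_c)$, a particle inequality then bounds $\lambda_1$, and $\Phi_i\geq0$ gives $\lambda_{i+1}\le2\lambda_i$. Finally, $f(\lambda_a)\ge(x_c-1)u_a-(G\lambda)_a$ bounds $\lambda_a$ away from zero.

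Because $\bar v_J=0$, the function
\[
v\cdot\Phi(\lambda)=\sum_{a\in I}[v_af(\lambda_a)-\bar v_a\lambda_a]
\]
depends only on $\lambda_I$. It is strongly concave on compact sets and has its maximum $x_c$ at $\lambda^*_I$. As $v\cdot\Phi(\lambda)\ge x_c-\delta$, we get $\lambda_I-\lambda^*_I=O(\sqrt\delta)$. The inequalities with $a\in I$ now show that $r=G_{IJ}(\lambda_J-\lambda^*_J)$ has all components at least $-C\sqrt\delta$. But $v_I\cdot r=0$ and $v_I>0$, so $r=O(\sqrt\delta)$.

There is therefore a vector $\tilde\lambda=\lambda+O(\sqrt\delta)$ with $\tilde\lambda_I=\lambda_I^*$ and $G_{IJ}(\tilde\lambda_J-\lambda^*_J)=0$. On the segment from $\tilde\lambda$ to $\lambda^*$ we have $\Phi_I=x_cu_I$. The inequalities with $a\in J$ fail at $\tilde\lambda$ by at most $O(\sqrt\delta)$ and are strict at $\lambda^*$. By concavity, moving a fraction $O(\sqrt\delta)$ along the segment restores them. The resulting point is feasible at $x_c$, and Eq.~(\ref{upper}) follows.

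Every matrix with $M=1$ is regular. For $k\ge2$, so is every matrix with nonpositive off-diagonal entries, since $v_A=0$ would give $\bar v_A\ge v_1/2>0$.

In general, the irregular matrices have Lebesgue measure zero. Call a species $A$ exceptional if $v_A=0$ and $\Phi_A(\lambda^*)=x_c$ in all solutions of Eq.~(\ref{cert}). The maximizers $v$ and the feasible $\lambda^*$ form convex sets, so if no species is exceptional, averaging shows that $\alpha$ is regular. If $A$ is exceptional, any increase of $\alpha_{AA}$ preserves Eq.~(\ref{cert}) and makes the inequality for $A$ strict. Hence the set of matrices for which $A$ is exceptional meets each line parallel to the $\alpha_{AA}$ axis at most once. By Eq.~(\ref{cert}) this set is the difference of two projections of $\sigma$-compact sets, so it is measurable. Fubini's theorem gives the claim.

The restriction to regular matrices cannot be dropped. Take $k=1$, $M=4$, and any $\lambda^*>0$ with strictly increasing components. Let $I$ and $J$ be the first and last two species. The function $\psi(\lambda)=f(\lambda)-\lambda f'(\lambda)$ is increasing. Let $x_c$ be the mean of $\psi(\lambda_A^*)$ over $I$, and write the vector $\psi(\lambda_A^*)-x_c$ as $(c,b)$. The components of $c$ are opposite, and those of $b$ are positive and distinct. Define $\alpha$ by
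\beq
H(\lambda^*)=\begin{pmatrix}-d\,cc^T&cb^T\\ bc^T&-d'\,bb^T\end{pmatrix},
\label{example}
\eeq
with $d=(1+b\cdot\lambda^*_J)/(c\cdot\lambda^*_I)$ and $d'=(1+c\cdot\lambda^*_I)/(b\cdot\lambda^*_J)$.

Then $\Phi(\lambda^*)=x_cu$, and Eq.~(\ref{cert}) holds with $v=(\frac12,\frac12,0,0)$. Also $\alpha[v-\eta(c,0)]<0$ for small $\eta>0$, so $\val\alpha<\alpha_1$. Any $\lambda$ feasible at $x_c$ has $\lambda_I=\lambda_I^*$ and $b\cdot(\lambda_J-\lambda_J^*)=0$, as above. Strict concavity of $f$ then forces $\lambda=\lambda^*$, so $p(x_c)=u\cdot\lambda^*$.

Since $dd'>1$, there is a vector $\xi$ with $H\xi=(0,b)$. Choose $\zeta$ supported on $J$ with $b\cdot\zeta_J=0$ and $u\cdot\zeta=1$. For large $C$, the point $\lambda^*-\tau\zeta+C\tau^2\xi$ is feasible at $x_c-O(\tau^4)$. For this matrix, therefore, $\Delta(\delta)\ge C^{-1}\delta^{1/4}$.

\section{Thermodynamic geometry of non-Abelian statistics}
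We use a periodic box of volume $V=L^D$ and write $s=D/\sigma$, $t=\beta\epsilon$, and $x_0=\ln z$. The limiting number of levels per unit volume is
\beq
d\nu=\frac{t^{s-1}dt}{\ell^D\Gamma(s)},\qquad
\ell^{-D}=\frac{\pi^{D/2}\Gamma(s+1)}{\Gamma(\frac D2+1)h^D(\beta\kappa)^s},
\eeq
where $\ell$ is the thermal wavelength. For $x_0<x_c$ we have $\ln{\cal Z}/V=\ell^{-D}F(x_0)$, with
\beq
F(x_0)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}p(x_0-t)\,dt .
\label{F}
\eeq
We denote the $j$th derivative of $F$ by $F_j$.

For the rest of this section $M=1$. The pseudoparticle equations become $(\Lambda_i-1)^2=\Lambda_{i-1}\Lambda_{i+1}$, where $\Lambda_0=\Lambda$ belongs to the particle and $\Lambda_k=1$. This system has a well-known solution in Chebyshev polynomials \cite{KNS}. Let $U_0=1$, $U_1=y$, and $U_{j+1}=yU_j-U_{j-1}$, so that $U_j^2-1=U_{j-1}U_{j+1}$. For $y>y_0=2\cos[\pi/(k+2)]$, Eq.~(\ref{GS}) is solved by
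\beq
\Lambda_i=U_{k-i}(y)^2,\qquad e^{x}=U_{k+1}(y)\,U_k(y)^{2\alpha-2}.
\label{cheb}
\eeq
Every $\lambda_a$ has a positive derivative in $y$, and $e^x\sim y^{2k(\alpha-\alpha_k)}$ at large $y$.

Let $\alpha<\alpha_k$. Then $x(y)\to-\infty$ at both ends of its range. At a zero of $x'(y)$, the vector $v\propto\lambda'(y)$ satisfies $Hv=0$. Differentiating Eq.~(\ref{GS}) twice and contracting with $v$ gives
\beq
x''(y)=\sum_av_af''(\lambda_a)\,\lambda_a'(y)^2<0 .
\eeq
So $x'$ has exactly one zero $y_*$, and $x_c=x(y_*)$ by Eq.~(\ref{cert}). On $(y_0,y_*)$ all occupations are positive, and hence $p=\ln\Lambda$. We write $\Lambda_*=U_k(y_*)^2$. For $k=2$,
\beq
\sqrt{\Lambda_*}=\frac{1+\sqrt{64\alpha^2-80\alpha+17}}{2(1-4\alpha)},
\label{k2}
\eeq
in agreement with Ref.~\cite{MM}.

It follows that $p$ is analytic for $x<x_c$ and analytic in $e^x$ near $e^x=0$. Near $x_c$ it is analytic in $\sqrt{x_c-x}$, with a nonzero linear term. Thus $p^{(j)}(x)$ behaves as a positive multiple of $(x_c-x)^{1/2-j}$ for $j\ge1$. Inserting this in Eq.~(\ref{F}) and putting $\delta=x_c-x_0\to0$, we find, up to positive constants,
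\beq
F_j\sim\begin{cases}\delta^{\,s+1/2-j},&s<j-\frac12,\\ \ln\delta^{-1},&s=j-\frac12,\\ 1,&s>j-\frac12 .\end{cases}
\label{Fj}
\eeq

The thermodynamic metric is the Hessian of $\ln{\cal Z}/V$ in $(\beta,x_0)$. The determinant formula for a Hessian metric \cite{JM} gives the scalar curvature
\beq
R=\frac{(s+1)\ell^D}{2}\,\frac{FF_1F_3+F_1^2F_2-2FF_2^2}{[(s+1)FF_2-sF_1^2]^2},
\eeq
with the sign for which bosons have $R>0$. After integration by parts, the bracket in the denominator is proportional to $m_0m_2-m_1^2$, where $m_j=\int t^{s-1+j}p''(x_0-t)dt$. By the Cauchy--Schwarz inequality it is positive, and for $s>3/2$ it remains so at $\delta=0$. Equation (\ref{Fj}) then yields
\beq
R\sim\begin{cases}
\ln\delta^{-1},&s=\frac12\ \text{or}\ s=\frac52,\\
\delta^{1/2-s},&\frac12<s<\frac32,\\
(\delta\ln^2\delta)^{-1},&s=\frac32,\\
\delta^{\,s-5/2},&\frac32<s<\frac52,
\end{cases}
\label{R}
\eeq
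while $R$ stays bounded for $s<1/2$ and $s>5/2$. This holds for every $k$ and every $\alpha<\alpha_k$. For $k=1$ it confirms the three cases inferred in Ref.~\cite{Esmaili}.

\section{Condensation of the non-Abelian gas}
We return to arbitrary $M$. The density $\ell^{-D}F_1(x_0)$ increases continuously from zero to
\beq
\rho_c=\ell^{-D}F_1(x_c)=\int p'(x_c-t)\,d\nu ,
\eeq
with $\rho_c=\infty$ when $x_c=\infty$. We first decide when $\rho_c$ is finite, and then show that any excess density condenses.

Let $x_c$ be finite. Convexity and Eq.~(\ref{log}) give $p'(x_c-t)\le2p(x_c-t/2)/t=O(t^{-1}\ln t^{-1})$, so $\rho_c<\infty$ for $s>1$. For $s=1$ we have exactly $F_1(x_c)=p(x_c)$. If this is infinite, then $\rho_c=\infty$ for $s<1$ as well. If it is finite and $s<1$, then
\[
\int_0^\delta t^{s-1}p'(x_c-t)\,dt\ge\delta^{s-1}\Delta(\delta).
\]
For $s\le1/2$, Eq.~(\ref{lower}) shows that the right side does not tend to zero with $\delta$, so the integral diverges. For regular matrices, $p'(x_c-t)\le\Delta(t)/t\le Ct^{-1/2}$, so it converges when $s>1/2$. Together with Eq.~(\ref{finite}), we obtain the criterion
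\beq
\begin{array}{l|l}
\text{statistics}&\rho_c<\infty\\ \hline
\val\alpha>\alpha_k&\text{never}\\
\val\alpha=\alpha_k,\ p(x_c)=\infty&\text{iff }D/\sigma>1\\
\val\alpha<\alpha_k,\ \text{regular}&\text{iff }D/\sigma>1/2\\
\val\alpha<\alpha_k,\ \text{arbitrary}&\text{yes if }D/\sigma\ge1,\\
&\text{no if }D/\sigma\le1/2 .
\end{array}
\label{main}
\eeq
The last two rows also apply if $\val\alpha=\alpha_k$ and $p(x_c)<\infty$. This does not occur for $M=1$. There $\alpha=\alpha_k$ forces $\bar v=0$, so $z_{\max}=1$ and Eq.~(\ref{cert}) has no solution. For the irregular matrix (\ref{example}), $\rho_c$ is infinite for all $D/\sigma\le3/4$.

A finite $\rho_c$ does not by itself say where the excess particles go, so we turn to the canonical ensemble. List the levels by increasing energy and group them into cells of $K$ levels. Let $t_c$ be the lowest value of $\beta\epsilon$ in cell $c$. Configurations with $\sum_c|N_c|={\cal N}$ have weight $\prod_cW(N_c)e^{-t_c|N_c|}$. We take ${\cal N}/V\to\rho>0$, $K\to\infty$, and $K/V\to0$. Let $x_0$ solve $\ell^{-D}F_1(x_0)=\min(\rho,\rho_c)$. We show that, weakly and in probability,
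\beq
\frac1V\sum_c|N_c|\,\delta_{t_c}\ \longrightarrow\ p'(x_0-t)\,d\nu+(\rho-\rho_c)_+\,\delta_0 ,
\label{law}
\eeq
where $\delta_t$ is a unit point mass. An atom at zero energy is condensation in the generalized sense of van den Berg, Lewis, and Pul\'e, who also developed the large deviation approach for bosons \cite{BLP}.

We start with a lower bound on the partition function $Z$. Fix $\eta>0$. There is a step function $n(t)$ of compact support, whose nonzero values, including $n(0)$, are interior to $P$, such that $\int|n|d\nu=\min(\rho,\rho_c)$ and
\[
\int[S(n)+(x_0-t)|n|]\,d\nu\ge\int p(x_0-t)\,d\nu-\eta .
\]
To construct it, divide a large compact subinterval of $(0,\infty)$ finely and use the maximizers of Eq.~(\ref{primal}) at the right end points. Move them slightly into the interior. The small missing density is then supplied by a convex combination with a fixed denser profile, equal to one interior point on a long interval starting at $t=0$.

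Set $N_c=Kn(t_c)$. If $\rho>\rho_c$, add $(\rho-\rho_c)Vv$ to the lowest cell, where $v$ is a maximizer in Eq.~(\ref{xc}). This costs no energy. By superadditivity of $S_0$, it raises the entropy by at least $-x_c(\rho-\rho_c)V$. Rounding to integers and fixing the total at ${\cal N}$ requires changes of only $o(K)$ per occupied cell, which are allowed at interior points. The logarithms of the denominators in Eq.~(\ref{Stirling}) add up to $O(VK^{-1}\ln K+\ln V)=o(V)$. This one configuration gives, after $\eta\to0$,
\beq
\liminf\frac{\ln Z}{V}\ge\int p(x_0-t)\,d\nu-x_0\rho .
\label{Zlow}
\eeq

For the upper bound, let $\varphi(t)$ be bounded and continuous and vanish near $t=0$. Let $Z(\theta)$ be the partition function with the extra factor $\exp[\theta\sum_c\varphi(t_c)|N_c|]$, where $\theta$ is so small that $|\theta\varphi(t)|\le t/2$. For $0<\eta<1/4$ put
\[
\tilde x(t)=x_0-\eta-(1-\eta)t+\theta\varphi(t).
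\]
Equations (\ref{Stirling}) and (\ref{primal}) give $W(N)\le e^{Kp(\tilde x)-\tilde x|N|}$, and therefore
\[
Z(\theta)\le e^{(2\eta-x_0){\cal N}}\prod_c\Big[e^{Kp(\tilde x(t_c))}\sum_{N}e^{-\eta(1+t_c)|N|}\Big].
\]
Since $N_i\le|N|$, at most $(l+1)^{M+k-1}$ admissible vectors have $|N|=l$. The inner sum is thus at most $1+C_\eta e^{-\eta t_c}$, and the product of these sums is $e^{O(V/K)}$. We let $V\to\infty$ and then $\eta\to0$, using the integrable bound $p(x_0-t/4)$. The result is
\beq
\limsup\frac{\ln Z(\theta)}{V}\le\int p(x_0-t+\theta\varphi)\,d\nu-x_0\rho .
\label{Zup}
\eeq

Subtracting Eq.~(\ref{Zlow}), we get
\[
\limsup\frac1V\ln\frac{Z(\theta)}{Z}\le\theta\int\varphi\,p'(x_0-t)\,d\nu+o(\theta).
\]
The exponential Chebyshev inequality, used with both signs of $\theta$, shows that $V^{-1}\sum_c\varphi(t_c)|N_c|$ converges in probability to $\int\varphi p'd\nu$. The total density is fixed and $\varphi$ need not vanish at infinity, so the remaining mass goes to $t=0$. This proves Eq.~(\ref{law}).

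Whenever $\rho_c$ is finite, the transition temperature and the condensate fraction below it are therefore
\bea
k_BT_c&=&\frac{\kappa h^\sigma}{\pi^{\sigma/2}}\left[\frac{\Gamma(\frac D2+1)\,\rho}{\Gamma(s+1)F_1(x_c)}\right]^{1/s},\nonumber\\
\frac{{\cal N}_0}{\cal N}&=&1-\left(\frac T{T_c}\right)^{s}.
\eea
For one nonrelativistic species in two dimensions this becomes
\beq
k_BT_c=\frac{\kappa h^2\rho}{2\pi\ln U_k(y_*)} .
\eeq

Equations (\ref{Zlow}) and (\ref{Zup}) also determine the free energy. Below $T_c$ the entropy density is $k_B[(s+1)\ell^{-D}F(x_c)-x_c\rho]$. Each condensed particle carries the entropy $k_BS_\infty(v)=-k_B\ln z_{\max}$, which survives at $T=0$. For $\val\alpha<\alpha_k$ we found $v_i>0$ and $\bar v_i>0$ in Sec.~III. Every pseudoparticle therefore contributes a positive amount, and for $k\geq2$ the condensate has an extensive fusion entropy.

\section{Location of the condensate}
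The cell counting does not resolve individual levels. For $M=1$, $k=2$, and $\alpha<1/4$ we can go further and use the one-level partition function of Ref.~\cite{MM} for each level separately. The resulting ensemble has the form of an inhomogeneous zero-range process. For random site energies, the location of the condensate in such processes was predicted by Godr\`eche and Luck \cite{GL} and established by Mailler, M\"orters, and Ueltschi \cite{MMU}. We adapt their method to the spectrum of a box.

With $w=1-\Lambda^{-1/2}$, Eq.~(\ref{cheb}) becomes
\beq
w=e^x\chi(w),\qquad\chi(w)=(2-w)^{-1/2}(1-w)^{2\alpha-1/2}.
\eeq
All Taylor coefficients of $\chi$ are positive, and $w\chi'=\chi$ has a root in $(0,1)$. Under these conditions $w$ has positive coefficients in $e^x$ and a single dominant singularity, of square root type (Theorem VI.6 of Ref.~\cite{FS}). The same then holds for $\Lambda=(1-w)^{-2}$, so
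\beq
\Lambda=\sum_{l\ge0}\omega_le^{l(x-x_c)},\qquad\omega_l>0,\qquad\omega_l\sim Cl^{-3/2}.
\eeq

Label the levels by $m\in\mathbb Z^D$, with $t_m=\beta\kappa(h|m|/L)^\sigma$. The canonical ensemble is the law of independent variables $X_m$, with $\Pr(X_m=l)\propto\omega_le^{-lt_m}$, conditioned on $Y=\sum_mX_m={\cal N}$. The normalizing factors lie between $1$ and $\Lambda_*$. Assume $s>1/2$ and $\rho_0=\rho-\rho_c>0$. Up to constant factors,
\[
\Theta(l)\equiv\sum_me^{-lt_m}\asymp1+Vl^{-s}.
\]

For fixed $0<\eta\le1$, the probability that some $X_m$ exceeds $\eta V$ is $O(V^{-1/2}\Theta(V))=o(1)$. Let $Y_\eta$ be the sum of those $X_m$ that do not exceed $\eta V$. Its variance is at most
\[
\sum_{1\le l\le V}l^2\omega_l\Theta(l)=O(V^{2-\gamma})
\]
for some $\gamma>0$ independent of $\eta$. Its mean is $\rho_cV+o(V)$. Indeed, each fixed $l$ gives a convergent Riemann sum, and the terms $l>l_0$ contribute $O(V^{1/2}+Vl_0^{1/2-s})$. Hence $(Y-X_m)/V\to\rho_c$ in probability, uniformly in $m$.

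Let $E_m$ be the event that $Y={\cal N}$ and $|X_m/V-\rho_0|\le\varepsilon_V$, where $\varepsilon_V\to0$ slowly enough. Conditioning on $Y-X_m$ gives, uniformly in $m$,
\beq
\Pr(E_m)=\frac{C+o(1)}{(\rho_0V)^{3/2}}\,e^{-[\rho_0+o(1)]Vt_m-p(x_c-t_m)} .
\label{Em}
\eeq
The sum over $m$ is of order $V^{-3/2}\Theta(V)$.

All other ways of reaching $Y={\cal N}$ are negligible on this scale. If no level exceeds $\eta V$, Bennett's inequality \cite{Bennett} bounds the probability by
\[
\left(\frac{2e\,{\rm Var}\,Y_\eta}{\eta\rho_0V^2}\right)^{\rho_0/2\eta},
\]
which is $o(V^{-3/2})$ for small $\eta$. If level $m$ exceeds $\eta V$, we condition on the other levels and use $\Pr(X_m=l)\le C_\eta V^{-3/2}e^{-\eta Vt_m}$ for $l>\eta V$. The probability that the other levels contain a second occupation above $\eta V$, or have a sum outside the window defining $E_m$, is $o(1)$. These cases therefore contribute $o(V^{-3/2}\Theta(V))$.

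Thus a single level $m_*$ holds $\rho_0V+o(V)$ particles and every other level holds $o(V)$. Since $Vt_m\propto L^{D-\sigma}|m|^\sigma$, Eq.~(\ref{Em}) shows that $m_*=0$ with probability tending to one for $D>\sigma$. For $\sigma/2<D<\sigma$ the probability of any given level tends to zero. For $D=\sigma$ the limit law is nondegenerate. In particular, for $D=\sigma=2$ we have $\beta\kappa h^2=\pi\ell^2$ and $\rho_c\ell^2=\ln\Lambda_*$, so
\beq
\Pr(m_*=m)\to\frac{\Lambda_*^{-\pi(T_c/T-1)|m|^2}}{\sum_{m'\in\mathbb Z^2}\Lambda_*^{-\pi(T_c/T-1)|m'|^2}},
\eeq
with $\Lambda_*$ given by Eq.~(\ref{k2}). The two-dimensional condensate proposed in Ref.~\cite{MM} does occupy one level, but at every $0<T<T_c$ that level is an excited one with positive probability.

\section{Conclusion and discussion}
We have shown that the threshold for condensation of an ideal non-Abelian gas is $\val\alpha=(k-1)/2k$, for any order and any number of species. The criterion (\ref{main}) is complete for one species. For several species it is complete when $D/\sigma\ge1$ or $D/\sigma\le1/2$, which includes nonrelativistic and ultrarelativistic particles in every integer dimension. In the remaining interval it leaves out only a set of matrices of measure zero. Separately conserved species and nonsymmetric matrices have not been treated.

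The quasiholes of the Read--Rezayi state at filling $k/(kM'+2)$ have $\alpha=[(k-1)M'+2]/[2(kM'+2)]$ \cite{GS}. This exceeds $\alpha_k$ by $1/[k(kM'+2)]$, so none of these gases condenses. With several species, however, the threshold is easy to cross. For $\alpha_{AB}=g\delta_{AB}$ with $g>0$ one has $\val\alpha=g/M$. At $k=3$, a single species with $g=1/2$ never condenses, whereas two such species, coupled only through their pseudoparticles, condense for all $D/\sigma>1/2$.

The non-Abelian character of the gas below the threshold was raised as a question in Ref.~\cite{MM}. At the level of state counting it persists in the condensate, whose fusion degeneracy grows exponentially with its particle number. Finally, Eqs.~(\ref{R}) and (\ref{main}) show that a divergent curvature is neither sufficient nor necessary for condensation. For $D=1$, $\sigma=2$ the curvature diverges and there is no transition, while for $D=3$, $\sigma=1$ the gas condenses and the curvature stays finite.

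\end{document}
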